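\documentclass[leqno]{article}
\usepackage{amsmath, amssymb}

\newcommand{\Dist}{\mathrm{Dist}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\pf}{\noindent{\it Proof. }}
\newcommand{\sect}[2]{\bigskip\begin{center}$#1^\circ$ {\bf #2}\end{center}}
\newcommand{\para}[1]{\medskip\setcounter{equation}{0}\noindent(#1)\ }

\begin{document}

\title{\bf Frobenius contraction and moduli of bundles on a general curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C$ be a general pointed curve over an algebraically closed field of
characteristic $p>0$. We show that the moduli spaces of semistable parabolic
vector bundles on $C$ with fixed determinant are globally $F$-regular, hence
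Frobenius split, for every rank, every degree, every system of weights and
every $p$. The moduli spaces of symplectic bundles are Frobenius split as well.
The splitting is a product of theta functions, which we test on a degenerate
curve by means of the square of the Steinberg module.
\end{abstract}

Let $C$ be a general smooth projective pointed curve over an algebraically
closed field $\Bbbk$ of characteristic $p>0$. Mehta and Ramadas \cite{MR}
proved that the moduli spaces of semistable parabolic bundles of rank two on $C$
are Frobenius split when $p\geq5$. The question whether this holds in every rank
and every characteristic has remained open. The best result known to us is that
of Sun and Zhou \cite{SZ2}, who obtain the splitting in rank $N$ when $p>3N$.
Reduction from characteristic zero gives global $F$-regularity, for vector
bundles \cite{SZ1} and for symplectic and orthogonal bundles \cite{WW}, but only
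outside an unspecified finite set of primes depending on all the data.

We answer the question affirmatively for vector bundles with fixed determinant,
and also for symplectic bundles, with no condition on $p$ (3.1, Th.). For vector
bundles we then obtain global $F$-regularity (4.1, Th.), and so the
Cohen--Macaulay property and the vanishing of the higher cohomology of all nef
line bundles. If the determinant is allowed to vary, the splitting holds
whenever $p\nmid N$ (4.4, Cor.). The cases which we do not reach are listed
in (4.5).

The method has a parallel in Donkin's description of the Frobenius contraction,
presented by Gros and Kaneda \cite{GK}: a tensor with two Steinberg legs is
determined by its value on $v_+\otimes v_-$, and this value lies in the
contraction of the remaining leg. We degenerate $C$ to a chain of lines with
handles, and choose theta functions which carry the highest weight of
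$\St\otimes\St$ through every node of the chain. The Cartier operator sees only
the contraction at each line, so that the calculation breaks up into one factor
for each handle or marked point ($2^\circ$). Donkin's lemma shows that these
factors are non-zero in all characteristics ($1^\circ$). Several other ideas are
borrowed. Degeneration to a nodal curve is the strategy of \cite{MR} and
\cite{SZ2}, and leading terms along the edges of a trivalent graph were used for
conformal blocks by Manon \cite{M}. The link between $\St\otimes\St$ and
splittings is found in \cite{KLT} and \cite[2.3]{BK}. The minors of (2.2) are
close relatives of those used by Lauritzen and Thomsen \cite{LT}, \cite{T} in
their work on Wahl's conjecture.

\sect{1}{The Cartier operator and the Steinberg module}

Let $G$ be a simply connected semisimple group, $B=TU$ a Borel subgroup whose
roots are positive, $U^-$ the opposite unipotent radical, $W$ the Weyl group and
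$G_1$ the Frobenius kernel. The Steinberg module $\St$ is the Weyl module of
highest weight $(p-1)\rho$. It is self-dual, and simple over $G_1$
\cite[II.3.18]{J}. For an extremal weight $\mu$ of $\St$, let $v_\mu$ be a
vector of weight $\mu$ and $v_\mu^*$ the corresponding coordinate. We put
$v_\pm=v_{\pm(p-1)\rho}$.

\para{1.1}
Let $Z$ be a smooth variety of dimension $d$. A section $\sigma$ of
$\omega_Z^{-1}$ defines an additive map $\varphi_\sigma:\cO_Z\to\cO_Z$ with
$\varphi_\sigma(a^pf)=a\varphi_\sigma(f)$. If
$\sigma=u\,\partial_1\wedge\dots\wedge\partial_d$ in \'etale coordinates, then
\begin{equation}
\varphi_\sigma(f)^p=(-1)^d(\partial_1\cdots\partial_d)^{p-1}(u^{p-1}f),
\end{equation}
see \cite[1.3]{BK}. The construction is \'etale local, and so applies to smooth
Deligne--Mumford stacks. If $\varphi_\sigma(1)$ is a non-zero constant, a
multiple of $\varphi_\sigma$ is a Frobenius splitting.

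When $Z$ has a chosen volume form $\nu$, we write $\Phi=\varphi_{1/\nu}$, so
that $\varphi_{f/\nu}(1)=\Phi(f^{p-1})$. We give $G$ and $G/U$ their invariant
volume forms, and $T$ the form $d\log t$, for which $\Phi(1)=1$. The operator
$\Phi$ is compatible with products of varieties.

\para{1.2}
The \emph{Frobenius contraction} $Q^\phi$ of a $G$-module $Q$ has underlying
space $\bigoplus_\lambda Q_{p\lambda}$, where $Q_{p\lambda}$ is given weight
$\lambda$. By Donkin's lemma \cite[2.2]{GK}, the map
\begin{equation}
\Dist(G_1)\otimes_{\Dist(T_1)}\Bbbk\longrightarrow\St\otimes\St,
\qquad x\otimes1\longmapsto x(v_+\otimes v_-),
\end{equation}
is an isomorphism. This is what identifies $Q^\phi$ with the untwist of
$(\St\otimes\St\otimes Q)^{G_1}$ \cite[2.1]{GK}.

Suppose that a torus acts on $Z$ preserving $\nu$. Then $\Phi$ factors through
the contraction of $\Bbbk[Z]$ for this torus: it kills the weights not divisible
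by $p$, and sends weight $p\lambda$ to weight $\lambda$. Denoting components of
weight zero by a subscript $0$, we have in particular
\begin{equation}
\Phi(f)_0=\Phi(f_0).
\end{equation}

\para{1.3}
The second half of the following statement is \cite[Thm. 2.3.1]{BK}. Both halves
follow from Donkin's lemma.

\medskip\noindent{\bf Proposition.}
{\it Let $w\in W$ and $\mu=(p-1)w\rho$. The operator $\Phi$ takes a non-zero
constant value on each of the functions
\begin{align*}
g&\longmapsto\langle v_\mu^*,gv_\mu\rangle\langle v_{-\mu}^*,gv_{-\mu}\rangle
&&\text{on }G,\\
gU&\longmapsto\langle v_\mu^*,gv_+\rangle\langle v_{-\mu}^*,gv_+\rangle
&&\text{on }G/U.
\end{align*}}

\pf
By invariance of the volume forms we may take $w=1$. Put $y=v_+\otimes v_-$ in
the first case and $y=v_+\otimes v_+$ in the second. For
$\xi\in(\St\otimes\St)^*$ let $c_\xi(g)=\langle\xi,gy\rangle$. The map
$\xi\mapsto\Phi(c_\xi)^p$ is linear and $G$-equivariant for left translations,
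and $G_1$ acts trivially on its image. It therefore factors through the
$G_1$-coinvariants of $(\St\otimes\St)^*$, which form the trivial $G$-module
$\Bbbk$. Hence $\Phi(c_\xi)^p$ is a constant, equal to
$\langle\xi,\kappa\rangle$ for some invariant tensor $\kappa\in\St\otimes\St$.
A non-zero invariant tensor has non-zero coefficient on $v_+\otimes v_-$. So it
is enough to show that $\kappa\neq0$.

The volume form is $(2\rho)(t)\,du^-\,d\log t\,du$ on $U^-TU\subset G$, and
$(2\rho)(t)\,du^-\,d\log t$ on $U^-T\subset G/U$. Let
$x_\pm=\prod_{\alpha>0}x_{\pm\alpha}^{(p-1)}\in\Dist(G_1)$, and let $\pi$ be the
projection onto the weights congruent to $-2\rho$ modulo $p$. Evaluating (1.1.1)
at the base point gives $\kappa=\pm x_-\pi x_+y$ in the first case and
$\kappa=\pm x_-\pi y$ in the second. Now
$x_+(v_+\otimes v_-)=v_+\otimes x_+v_-$ is a non-zero multiple of
$v_+\otimes v_+$, which is fixed by $\pi$. In both cases $\kappa$ is thus a
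non-zero multiple of $x_-x_+(v_+\otimes v_-)$. This vector is non-zero by
(1.2.1) and the PBW theorem.

\sect{2}{Chains of Steinberg weights}

From now on $G$ has rank $r$, and is either $\SL(V)$ with $N=\dim V=r+1$ or
$\Sp(V)$ with $N=2r$. Let $e_1,\dots,e_N$ be a basis of $T$-eigenvectors adapted
to the flag fixed by $B$. For $J\subset[1,N]$, let $e_J\in\Lambda^{|J|}V$ be the
corresponding basis vector, $\varepsilon_J$ its weight and $e_J^*$ the dual
basis vector. Put $u_a=e_{[1,a]}$ and $\varpi_a=\varepsilon_{[1,a]}$. In both
cases
\[
\sum_{a=0}^r\varpi_a=\sum_{a=0}^r\varpi_{N-a}=\rho .
\]
If $|J|=a\leq r$, then $\varepsilon_J\leq\varpi_a$, with equality only for
$J=[1,a]$.

\para{2.1}
Define two involutions of $[0,r]$ by
\[
\iota_0(a)=r-a,\qquad \iota_1(a)=r-1-a\ \ (a<r),\qquad\iota_1(r)=r.
\]
A \emph{path} is a sequence $j=(a_0,a_1,\dots)$ obtained by choosing
$a_0\in[0,r]$ and $\epsilon\in\{0,1\}$, and setting
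$a_v=\iota_\epsilon(a_{v-1})$. We index paths by the pairs $(a_0,\epsilon)$, so
there are $2(r+1)$ of them. For $1\leq k\leq r$ put
\[
I_k=\,\bigl]\lfloor(r-k)/2\rfloor,\ \lfloor(r+k)/2\rfloor\bigr].
\]
The following properties hold for each $v$.

(i) Every element of $[0,r]$ occurs as $a_v$ for exactly two paths. Thus
$\sum_j\varpi_{a_v}=2\rho$.

(ii) For each $k\in[1,r]$, exactly one path has $a_v-a_{v-1}=k$ and exactly one
has $a_v-a_{v-1}=-k$. For both of them the sets $[1,a_v]$ and $[1,a_{v-1}]$
differ by $I_k$. The two remaining paths are constant.

(iii) We have $|I_k|=k$ and $I_1\subset\dots\subset I_r=[1,r]$. So there is
$w\in W$ with $\varepsilon_{I_k}=w\varpi_k$ for all $k$.

Call the $v$-th step of a path \emph{ascending} if $a_v>a_{v-1}$, or if the path
is constant and $v$ is odd. Otherwise call it \emph{descending}. The two kinds
of step alternate.

\para{2.2}
Fix $g\geq0$ and $m\geq3$. Put $\ell=2g+m-2$ and
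\[
Y=G^g\times(G/U)^{m-2}=\{(A_1,\dots,A_g;\ h_{2g+1}U,\dots,h_\ell U)\}.
\]
Let $j$ be a path and $k=|a_1-a_0|$. Put $\Lambda_v=\Lambda^kV$ if the $v$-th
step ascends, and $\Lambda_v=\Lambda^kV^*$ if it descends. An element
$\eta\in\Lambda_v$ defines an operator
$O(\eta):\Lambda^{a_{v-1}}V\to\Lambda^{a_v}V$, by exterior or interior
multiplication respectively. We define $f_j\in\Bbbk[Y]$ by
\begin{equation}
f_j=\langle u_{a_\ell}^*,\ O(\eta_\ell)\cdots O(\eta_1)\,u_{a_0}\rangle ,
\end{equation}
with the following conventions. For $v>2g$, the vector $\eta_v$ is the translate
by $h_v$ of the highest weight vector $u_k$, respectively $e^*_{]N-k,N]}$, of
$\Lambda_v$. For $i\leq g$, the symbol $\eta_{2i-1}\otimes\eta_{2i}$ stands for
$\sum_\beta\beta\otimes A_i\beta^*$, where $\beta$ runs through a basis of
$\Lambda_{2i-1}$ and $\beta^*$ through the dual basis of $\Lambda_{2i}$.

\para{2.3}
{\bf Proposition.}
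{\it Let $f=\prod_jf_j$ be the product over all paths. Then
$\Phi(f^{p-1})\neq0$.}

\medskip\pf
Let $T^\ell$ act on $Y$ by $A_i\mapsto t_{2i}A_it_{2i-1}^{-1}$ and
$h_v\mapsto t_vh_v$. This preserves the volume form, and amounts to replacing
each $\eta_v$ by $t_v\eta_v$.

Expand (2.2.1) in the bases $(e_J)$ of the spaces $\Lambda^{a_v}V$. The terms
are indexed by sequences $(J_0,\dots,J_\ell)$ with $|J_v|=a_v$,
$J_0=[1,a_0]$ and $J_\ell=[1,a_\ell]$. The element $t_v$ multiplies such a term
by $(\varepsilon_{J_v}-\varepsilon_{J_{v-1}})(t_v)$.

A term of $f^{p-1}$ is a product of $2(r+1)(p-1)$ of these terms. Let $\mu_v$ be
the sum of their weights $\varepsilon_{J_v}$. By (2.1.i), we have
$\mu_0=2(p-1)\rho$ and $\mu_v\leq2(p-1)\rho$, with equality only if
$J_v=[1,a_v]$ in every factor. The product has weight zero exactly when
$\mu_v=\mu_{v-1}$ for all $v$. This forces $J_v=[1,a_v]$ for all $v$ and in all
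factors. By (2.1.ii), therefore, $(f^{p-1})_0=\bar f^{\,p-1}$, where
\[
\bar f=\pm\prod_{i\leq g}\prod_{k=1}^r
\langle e_{I_k}^*,A_ie_{I_k}\rangle\langle e_{I_k},A_ie^*_{I_k}\rangle
\cdot\prod_{v>2g}\prod_{k=1}^r
\langle e_{I_k}^*,h_vu_k\rangle\langle e_{I_k},h_ve^*_{]N-k,N]}\rangle .
\]

The highest weight vectors of $(\bigotimes_k\Lambda^kV)^{\otimes(p-1)}$ and of
its dual have weight $(p-1)\rho$, so each generates a copy of $\St$. By
(2.1.iii), the vectors $(\bigotimes_ke_{I_k})^{\otimes(p-1)}$ and
$(\bigotimes_ke^*_{I_k})^{\otimes(p-1)}$ are extremal vectors of these copies,
of weights $\pm(p-1)w\rho$. Up to a non-zero scalar, $\bar f^{\,p-1}$ is thus a
product of the functions of (1.3), one on each factor of $Y$. By (1.2.2),
$\Phi(f^{p-1})_0=\Phi(\bar f^{\,p-1})$ is a non-zero constant.

\sect{3}{Frobenius splitting of the moduli spaces}

Fix $g,n\geq0$ with $2g-2+n>0$, and let $(C;x_1,\dots,x_n)$ be a smooth pointed
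curve of genus $g$. By a \emph{moduli space for $G$} we mean a non-empty moduli
space $M$ of semistable parabolic bundles $E$ of rank $N$, with any flag types
and any weights at the $x_i$ \cite{MS}, \cite{HS}. For $\SL(V)$ the determinant
of $E$ is a fixed line bundle, of any degree. For $\Sp(V)$ the bundles are
symplectic. We shall use the following standard properties.

(a) $M$ is a normal projective variety. There is a morphism $\pi:\cU\to M$, from
an open substack $\cU$ of the stack of bundles with flags, such that
$\pi_*\cO_\cU=\cO_M$.

(b) The bundles in $\cU$ satisfy $\mu_{\max}(E)-\mu_{\min}(E)\leq n$. Indeed,
the weights at each point lie in an interval of length $1$.

\para{3.1}
{\bf Theorem.}
{\it Let $G$ be $\SL(V)$ or $\Sp(V)$, and let $p$ be any prime. There is a dense
open subset of the moduli of smooth $n$-pointed curves of genus $g$ over which
every moduli space for $G$ is Frobenius split.}

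\para{3.2}
We add marked points in order to remove infinitesimal automorphisms. Put
\[
m=2n+N^2(n+1)+2.
\]
For a family of connected nodal curves over a base $S$, with $m$ marked smooth
points, let $\Bun$ be the stack of $G$-bundles. It is smooth over $S$, with
irreducible fibres. Let $\cN$ be the stack of $G$-bundles with a reduction to
$U$ at each marked point. It is a $(G/U)^m$-bundle over $\Bun$, and $T^m$ acts
on it. Let $X\subset\cN$ be the open substack of objects without infinitesimal
automorphisms. It is a Deligne--Mumford stack, smooth over $S$.

Let $E$ be the associated vector bundle and $F^i_\bullet$ its flag at $x_i$. For
$\mathbf k\in[0,N]^m$, let $E_{\mathbf k}\subset E$ be the subsheaf of sections
whose value at $x_i$ lies in $F^i_{k_i}$ for all $i$.

Suppose that $G=\SL(V)$ and that $C$ is a single smooth curve. Extend the
definition to $\mathbf k\in\bbZ^m$ by the rule that lowering $k_i$ by $N$ twists
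by $-x_i$. A point of $\cN$ is then a periodic system $(E_{\mathbf k})$, with
bases of its one-dimensional quotients compatible with the determinant. We call
\emph{Hecke transformation} a shift $\mathbf k\mapsto\mathbf k+\mathbf t$
followed by tensoring with a line bundle. Every line bundle of degree divisible
by $N$ is an $N$-th power. Hence Hecke transformations identify $\cN$ with the
analogous stack for any other determinant, and those with
$\sum t_i\equiv0\pmod N$ give automorphisms of $\cN$. They normalize the action
of $T^m$.

For either group, we may thus define an open substack $\cN_\cU\subset\cN$ as the
inverse image of $\cU$, whenever $M$ is a moduli space on a smooth curve and the
$n$ points are the first of the $m$ points. Put $X_\cU=X\cap\cN_\cU$, and let
$q:X_\cU\to M$ be the natural map.

\medskip\noindent{\bf Lemma.}
{\it We have $(q_*\cO_{X_\cU})^{T^m}=\cO_M$.}

\medskip\pf
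The quotient of $\cN_\cU$ by $T^m$ is a bundle of flag varieties over $\cU$. By
(a), it is enough to show that the complement of $X_\cU$ in the smooth stack
$\cN_\cU$ has codimension at least $2$.

Fix a point of $\cU$, with underlying bundle $E$. By (b), a non-zero
endomorphism of $E$ vanishes at no more than $n$ points. In particular
$\dim\mathrm{End}(E)\leq N^2(n+1)$. An infinitesimal automorphism is an
endomorphism whose value at each $x_i$ lies in the corresponding conjugate of
$\mathrm{Lie}\,U$. For a given non-zero endomorphism, this is a proper closed
condition on the flag at each of at least $m-2n$ of the new points, because
$\mathrm{Lie}\,U\cap\mathrm{Lie}\,U^-=0$. In the fibre over our point, the
complement of $X$ therefore has codimension at least $m-2n-N^2(n+1)=2$.

\para{3.3}
Let $C_0$ be the following stable $m$-pointed curve of genus $g$. Take a chain
of projective lines $P_1,\dots,P_\ell$, with $\ell=2g+m-2$, the point $\infty$
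of $P_v$ being glued to the point $0$ of $P_{v+1}$. For $i\leq g$, glue the
points $1$ of $P_{2i-1}$ and $P_{2i}$; this is the $i$-th \emph{handle}. Mark
the two \emph{ends} $0\in P_1$ and $\infty\in P_\ell$, and the points $1\in P_v$
for $v>2g$. Let $S$ be a connected \'etale neighbourhood of $C_0$ in the moduli
stack of stable pointed curves, with base point $0$. We shall replace $S$ by
smaller \'etale neighbourhoods without comment.

Put $\Theta=\det\RG(E)^{-1}$. Over the locus of smooth curves, the Picard group
of $\Bun$ modulo that of the base is $\bbZ$, and the class of a determinant of
cohomology is given by the Dynkin index \cite[Thm. 17]{F}. This index is $1$ for
$V$ and $2(r+1)$ for the adjoint representation. Over that locus we therefore
have, up to a line bundle from the base,
\begin{equation}
\omega_{\Bun/S}^{-1}\simeq\Theta^{2(r+1)}.
\end{equation}
The fibres of $\Bun$ are smooth and irreducible. So the zeros and poles of this
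isomorphism along the boundary come from $S$, and we may assume that (1) holds
over all of $S$.

We say that the function $hU\mapsto\langle\xi,hu_a\rangle$ has weight $\varpi_a$
for the right action of $T$. The volume form of $G/U$ then has weight $2\rho$.
By (1), a section of $\Theta^{2(r+1)}$ on $\cN$ which has weight $2\rho$ at each
marked point defines a $T^m$-invariant section of $\omega_{\cN/S}^{-1}$.

Every line bundle $L$ on $C_0$ is defined by a divisor supported at smooth
points. It extends over $S$ on extending these points to sections. If
$\chi(E_{\mathbf k}\otimes L)=0$, the determinant of
$\RG(E_{\mathbf k}\otimes L)$ is a \emph{theta function}
$\theta(L,\mathbf k)$. It is non-zero exactly where $E_{\mathbf k}\otimes L$ has
no cohomology. Since $\det E$ and the $\det F^i_{k_i}$ are trivialized, we may
regard it as a section of $\Theta$ on $\cN$, of weight $\varpi_{k_i}$ at $x_i$.

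Consider the open part of the fibre $\cN_0$ where $E$ is trivial on each $P_v$
and the flags at the two ends are opposite. Here $E$ has a unique trivialization
along the chain for which the $U$-structure at the first end is the standard one
and the flag at the last end is the opposite standard flag. This open part is
therefore $T\times Y$, and it lies in $X$. The coordinate $t\in T$ records the
$U$-structure at the last end, the $A_i$ are the gluings at the handles, and the
$h_vU$ are the other $U$-structures.

\medskip\noindent{\bf Lemma.}
{\it There is a $T^m$-invariant section $\sigma=\prod_j\theta_j$ of
$\omega^{-1}_{\cN/S}$ whose restriction to $T\times Y$ is a non-zero multiple of
$f/(d\log t\wedge\nu)$, where $\nu$ is the volume form of $Y$. Each $\theta_j$
is a linear combination of theta functions with the same $\mathbf k$.}

\medskip\pf
Fix a path $j$ and put $k=|a_1-a_0|$. Define $\mathbf k$ to be $a_0$ at the
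first end and $N-a_\ell$ at the last. At the marked point $1\in P_v$, let it be
$k$ if the $v$-th step ascends and $N-k$ if it descends.

Let $L$ have degree $1$ on $P_v$ if the $v$-th step ascends, and degree $0$ if
it descends. For suitable bases of the fibres of $L|_{P_v}$, evaluation at
$0,1,\infty$ identifies $H^0(P_v,V\otimes L)$ with
\[
\{(x,y,z)\in V^3\mid z=x+y\},\qquad\text{respectively}\qquad
\{(x,y,z)\in V^3\mid x=y=z\}.
\]
Glue these bases identically along the chain, and by a scalar
$\lambda_i\in\Bbbk^\times$ at the $i$-th handle. This defines a line bundle
$L_\lambda$ on $C_0$.

On $T\times Y$, the complex $\RG(E_{\mathbf k}\otimes L_\lambda)$ is represented
by the map
\[
\bigoplus_vH^0(P_v,V\otimes L)\longrightarrow
\bigoplus_{\text{nodes}}V\ \oplus\ \bigoplus_iV/F^i_{k_i}.
\]
Both sides have the same dimension. Indeed, a marked ascending step imposes $k$
conditions fewer than the $N$ parameters it adds, a marked descending step
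imposes $k$ conditions and adds no parameter, and a handle imposes $N$
conditions and adds $N$ parameters. Starting from $a_0$ parameters, we arrive at
$a_\ell$, which is the number of conditions at the last end.

By Laplace expansion, the determinant of this map is the contraction of the
Pl\"ucker vectors of the two kinds of subspaces above, of the graphs of the
gluing maps, and of the $F^i_{k_i}$. Up to signs depending only on the degrees,
the Pl\"ucker vectors of the two subspaces are exterior and interior
multiplication. That of the graph of $\lambda_iA_i$ is
$\sum_d\pm\lambda_i^d\Lambda^dA_i$. The determinant is thus a polynomial in
$\lambda$. Each of its coefficients is, up to sign and up to a fixed character
of $T$, an expression (2.2.1) in which the exterior degrees at the handles are
prescribed by the monomial. One of these coefficients is $f_j$.

The identification of the determinant line with $\Theta$ comes from $\Bun$. On
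the special fibre it therefore contributes only a non-zero constant for each
$\lambda$, because $G^g$ has no other units. By linear independence of the
monomials in $\lambda$, a finite linear combination $\theta_j$ of the
$\theta(L_\lambda,\mathbf k)$ restricts on $T\times Y$ to $f_j$ times a unit.

By (2.1.i) and (2.1.ii), the product $\sigma$ of the $2(r+1)$ sections
$\theta_j$ has weight $2\rho$ at each marked point. It is thus an invariant
section of $\omega^{-1}_{\cN/S}$. On $T\times Y$ it equals
$f/(d\log t\wedge\nu)$ times a unit, and a unit there is a multiple of a
character of $T$. The torus at the last end acts by translation on $t$ alone, so
invariance forces this character to be trivial.

\para{3.4}
We can now prove the theorem. For $s\in S$, let $\varphi_s$ be the operator on
$\cO_{X_s}$ defined by the restriction of $\sigma$. Formula (1.1.1), applied in
\'etale coordinates relative to $S$, shows that the functions $\varphi_s(1)^p$
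are the restrictions of a single regular function on $X$. By (3.3) and (2.3),
this function is not identically zero on $X_0$. Since $X\to S$ is open, we have
$\varphi_s(1)\neq0$ for all $s$ in a neighbourhood of $0$. The smooth curves in
this neighbourhood, with their first $n$ points, fill a dense open subset of the
moduli of $n$-pointed curves.

Let $s$ be such a curve and $M$ a moduli space on it. Since $\sigma$ is
$T^m$-invariant, $\varphi_s$ commutes with $T^m$. By (3.2), it induces a
$p^{-1}$-linear endomorphism of $\cO_M$. The image of $1$ is a constant, because
$M$ is a projective variety. It is non-zero, because $X_\cU$ is dense in the
irreducible stack $X_s$. Hence $M$ is Frobenius split.

\sect{4}{Global $F$-regularity}

A normal projective variety $M$ is \emph{globally $F$-regular} if, for every
effective Cartier divisor $D$, the map $\cO_M\to F^e_*\cO_M(D)$ splits for some
$e\geq1$ \cite{S}. In this section $G=\SL(V)$. We fix a smooth curve $s$ as in
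(3.4), and drop it from the notation.

\para{4.1}
{\bf Theorem.}
{\it Over the open subset of {\rm(3.1)}, every moduli space of semistable
parabolic vector bundles of rank $N$ with fixed determinant is globally
$F$-regular.}

\para{4.2}
Choose one Hecke automorphism of $\cN$ for each $\mathbf t\in[0,N[^m$ with
$\sum t_i\equiv0\pmod N$. Let $c$ be the product of the corresponding translates
of $\sigma$.

\medskip\noindent{\bf Lemma.}
{\it The open substack $\{c\neq0\}$ of $\cN$ is a torsor under the torus
$T^m/Z(G)$ over a smooth affine variety $A$.}

\medskip\pf
Consider a point where $c\neq0$. Call $\mathbf k\in\bbZ^m$ \emph{admissible} if
$N$ divides $\deg E_{\mathbf k}$. Where a factor $\theta_j$ does not vanish, the
corresponding bundle $E_{\mathbf k}$ has a twist without cohomology, and so is
semistable. Applying this to the translates of $\sigma$, we see that
$E_{\mathbf k}$ is semistable for every admissible $\mathbf k$.

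Let $E'\subset E$ be a subbundle of rank $N'$, with $0<N'<N$, and let
$E'_{\mathbf k}\subset E_{\mathbf k}$ be the induced subbundles. The function
\[
\delta(\mathbf k)=N\deg E'_{\mathbf k}-N'\deg E_{\mathbf k}
\]
has period $N$ in each variable, and is a sum of functions of one variable. Its
average over admissible $\mathbf k$ therefore equals its average over all
$\mathbf k$. This average is the quantity which tests $E'$ against stability for
the equally spaced weights $0,\frac1N,\dots,\frac{N-1}N$ at all $m$ points.

We have $\delta(\mathbf k)\leq0$ for admissible $\mathbf k$. Suppose that
equality always holds. Raising $k_1$ by one and lowering $k_2$ by one preserves
admissibility and $\deg E_{\mathbf k}$, and hence $\deg E'_{\mathbf k}$. Since
$m\geq3$, the values of $k_1$ and $k_2$ are arbitrary here. So the increment of
$\deg E'_{\mathbf k}$ is the same at all $N$ steps of the flag at $x_1$. But it
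is $1$ at $N'$ of these steps and $0$ at the others. This contradiction shows
that the average of $\delta$ is negative. Our point is thus stable for the
equally spaced weights.

Let $M'$ be the projective moduli space for these weights. Its ample determinant
line bundle pulls back to a positive power of $\Theta^{2N}$ twisted by $2\rho$
at each point, that is, to a positive power of the anticanonical bundle (see
\cite{SZ1}). A power of $c$ therefore descends to a section of an ample line
bundle on $M'$. Its non-vanishing locus $A$ is affine and consists of stable
points, so it is smooth. A stable parabolic bundle has only scalar
endomorphisms. Its automorphism group scheme as a $G$-bundle is thus $Z(G)$, and
$\cN$ is a $T^m/Z(G)$-torsor over the stable locus.

\para{4.3}
We turn to the proof of the theorem. Let $M$ be a moduli space. Call a
$T^m$-stable effective divisor $D$ on $X_\cU$ \emph{split} if, for some $e$,
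there is a $T^m$-equivariant $\cO$-linear map $F^e_*\cO(D)\to\cO$ sending $1$
to $1$. Composing such maps shows that a sum of split divisors is split.

The section $\sigma^{p-1}$ defines a splitting and vanishes on the divisor of
$\sigma$, so this divisor is split. The same is true of its Hecke translates.
Hence every multiple of $\Gamma=\mathrm{div}(c)$ is split.

Let $D$ be any $T^m$-stable effective divisor on $X_\cU$. Away from $\Gamma$ it
is the inverse image of a divisor $D_A$ on $A$. As $A$ is smooth and affine,
$\cO_A\to F^e_*\cO_A(D_A)$ splits for some $e$. This splitting lifts
equivariantly to the torus torsor of (4.2), weight by weight. Since $X_\cU$ is
quasi-compact, the lift extends to a map $F^e_*\cO(D)\to\cO(a\Gamma)$ on $X_\cU$
for $a$ large. Composing with a splitting along $a\Gamma$ shows that $D$ is
split.

Apply this to the inverse image of an effective Cartier divisor on $M$, push
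forward by $q$, and take $T^m$-invariants. By (3.2) we obtain the required
splitting on $M$.

\para{4.4}
{\bf Corollary.}
{\it Let $(C;x_1,\dots,x_n)$ be a general pointed curve.

{\rm(i)} For every $p$, the moduli spaces $M$ of {\rm(4.1)} are Cohen--Macaulay,
and $H^i(M,\mathcal L)=0$ for all $i>0$ and all nef line bundles $\mathcal L$.
For symplectic bundles the same vanishing holds with $\mathcal L$ ample.

{\rm(ii)} If $p\nmid N$, the moduli spaces of semistable parabolic bundles of
rank $N$ and fixed degree, with varying determinant, are Frobenius split.}

\medskip\pf
(i) These are general consequences of global $F$-regularity \cite{S} and of
Frobenius splitting \cite[Thm. 1.2.8]{BK}.

(ii) Let $J$ be the Jacobian of $C$. Tensor product makes $M\times J$ a finite
\'etale cover of degree $N^{2g}$ of the space in question. A general curve is
ordinary, so $J$ is Frobenius split, and so is $M\times J$. The degree is prime
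to $p$, so the splitting descends by the trace.

\para{4.5}
{\bf Remark.}
We do not know whether (4.4.ii) holds when $p$ divides $N$, and we have not
treated the orthogonal and exceptional groups. The results of $1^\circ$ are
valid in every type. The restriction enters in $2^\circ$ and (3.3), where the
extremal vectors of weights $\pm w\rho$ must be realized by theta functions of
total level twice the dual Coxeter number.

\end{document}
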